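\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\cald}{\mathcal{D}}

\begin{document}

\title{A short proof of tilting-completion for gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chang's theorem that an almost-tilting module over a gentle algebra of rank $n$ has at least one and at most $2n$ complements. A complement in the perfect derived category is found by sliding the ends of one arc on the surface of the algebra. A lemma valid over every finite-dimensional algebra then turns this complex into a module and bounds the number of complements. The method also lowers the bound to $2n-1$, as Happel originally predicted, and this value is attained for every $n$.
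\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

One of the oldest questions in tilting theory is whether a module without self-extensions can be enlarged to a tilting module. We consider it for the tilting modules of Miyashita \cite{M86} and Happel \cite{H87}. A basic module $T$ over a finite-dimensional algebra $A$ is \emph{tilting} when
\begin{enumerate}
\item[(T1)] it has finite projective dimension;
\item[(T2)] $\Ext^i_A(T,T)$ vanishes for all $i>0$;
\item[(T3)] $A_A$ has a finite coresolution by modules in $\add T$.
\end{enumerate}
Our terminology is that of \cite{C24}. The \emph{rank} $n$ of $A$ is its number of simple modules. A basic module satisfying (T1) and (T2) is \emph{pre-tilting}. It is \emph{partial-tilting} if it is a summand of a tilting module, and \emph{almost-tilting} if it has $n-1$ indecomposable summands. A \emph{complement} to an almost-tilting module $M$ is an indecomposable module $X$ for which $M\oplus X$ is tilting. Complements are counted up to isomorphism.

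In projective dimension at most one, Bongartz \cite{B81} showed that pre-tilting modules are partial-tilting. Rickard and Schofield \cite{RS89} showed that this fails in higher projective dimension, and Chang and Tang \cite{CT26} recently showed that it can fail even for an almost-tilting module. The number of complements, when they exist, was studied in \cite{CHU94,H95,BS98,HU98}. Happel conjectured that it is at most $2n-1$ if it is finite. After an example of Mantese \cite{M05}, the conjectured bound was raised to $2n$; see \cite{C24} for this history. For gentle algebras, Chang settled both the existence and the bound.

\begin{maintheorem}[\cite{C24}; Theorem \ref{thm:main} below]
Let $A$ be a gentle algebra of rank $n$. Every almost-tilting $A$-module is partial-tilting and has at most $2n$ complements.
\end{maintheorem}

The proof in \cite{C24}, which is the only one we know, takes place in the surface model of the module category. It cuts the surface along the arcs of $M$, constructs a new gentle algebra on the result, compares the tilting modules of the two algebras, and inspects the surfaces that can remain.

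We avoid the cutting and the inspection by allowing the complement to be a complex at first. There are three steps.
\begin{enumerate}[(1)]
\item Add any graded arc that completes the arcs of $M$ to a dissection. If one of its ends causes a positive extension, slide that end along a neighbouring arc. This lowers a non-negative integer, so we reach a silting complement (Proposition \ref{prop:slide}).
\item Over any algebra, a silting complement to $M$ can be mutated into a module (Proposition \ref{prop:module}).
\item Over any algebra, $M$ has at most $\id A_A+1$ complements (Proposition \ref{prop:count}). For a gentle algebra, $\id A_A\le 2n-1$.
\end{enumerate}
Steps (2) and (3) both come from Lemma \ref{lem:key}. We use no result of \cite{C24}. We quote only basic silting theory and the standard description of presilting complexes by arcs \cite{OPS18,APS23}, on which \cite{C24} also relies.

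Several ingredients have predecessors. For finite global dimension, the conclusion of step (1) is due to Jin, Schroll and Wang \cite[Proposition 4.15]{JSW23}, who prove it for homologically smooth and proper graded gentle algebras by silting reduction. Our argument is direct and allows infinite global dimension. Sliding an arc is a familiar move, which underlies the description of silting mutation by Chang and Schroll \cite{CS23}. Lemma \ref{lem:key} is a Bongartz-type statement, proved with approximations in the manner of Aihara and Iyama \cite{AI12}. Bounding the number of complements by a homological dimension goes back to Happel \cite{H95}, see also \cite{BS98,HU98}, and the injective dimension of a gentle algebra was computed by Gei\ss{} and Reiten \cite{GR05}. We include short proofs of the forms that we need.

Section \ref{sec:prelim} states the quoted results. The theorem is proved in Subsections \ref{sub:slide}--\ref{sub:main}. Subsection \ref{sub:sharp}, which is not needed for that proof, answers the question in \cite{C24} of whether $2n$ complements can occur. They cannot: the optimal bound is $2n-1$ for every $n$.

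\section{Preliminaries}\label{sec:prelim}

Algebras are basic and finite-dimensional over an algebraically closed field $k$. Modules are finite-dimensional right modules, $D=\Hom_k(-,k)$, and $\id$ denotes injective dimension. Paths are read from left to right, and an arrow $a$ goes from $s(a)$ to $t(a)$.

\subsection{Gentle algebras}

An algebra $A=kQ/I$ is \emph{gentle} if $I$ is generated by paths of length two and the following holds at each vertex $v$. At most two arrows start at $v$ and at most two end there. Each arrow ending at $v$ forms a relation with at most one arrow starting at $v$, and a nonzero path with at most one. The same is true with ``ending'' and ``starting'' exchanged.

\subsection{Silting objects}

Let $A$ be any algebra of rank $n$. We regard $\calk=K^b(\proj A)$ and the module category as subcategories of the bounded derived category $\cald$. For $U,V\in\cald$ write
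\[
U\ge V\quad\text{if}\quad \Hom(U,V[i])=0\ \text{ for all } i>0 .
\]
An object $T\in\calk$ is \emph{presilting} if $T\ge T$, and \emph{silting} if moreover $\thick T=\calk$. If $M\oplus X$ is basic and silting with $X$ indecomposable, we call $X$ a \emph{silting complement} to $M$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] A basic silting object has $n$ indecomposable summands. Let $X$ be a silting complement to $M$, and complete its minimal left and right $\add M$-approximations to triangles
\[
X\to M'\to X^+\to X[1],\qquad X^-\to M''\to X\to X^-[1].
\]
Then the \emph{mutations} $X^+$ and $X^-$ are silting complements to $M$ \cite[Corollary 2.28, Theorem 2.31]{AI12}.
\item[(S2)] Let $T$ be silting. Every $C\in\calk$ with $C\ge T$ is an iterated extension of objects of $\add T[-j]$ with $j\ge0$; see \cite[Proposition 2.23]{AI12} or \cite[Proposition 2.8]{IY18}. Hence $C\ge T\ge Y$ implies $C\ge Y$ for all $Y\in\cald$. Basic silting objects with $T\ge T'\ge T$ are isomorphic \cite[Theorem 2.11]{AI12}.
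\item[(S3)] A basic module is tilting if and only if it is a silting object of $\calk$ \cite[Corollary 3.7]{W13}.
\item[(S4)] Let $T$ be presilting and $C\ge T$. Then the cone $C'$ of a left $\add T$-approximation of $C$ satisfies $C'\ge T$. This is immediate from the long exact sequence for $\Hom(-,T)$.
\end{enumerate}

\subsection{Marked surfaces and graded arcs}

Let $A=kQ/I$ be gentle of rank $n$. We use the model of $\calk$ from \cite{OPS18}, with the conventions of \cite{APS23} and \cite[Section 1]{CS23}. It consists of a compact oriented surface $\mathcal S$, with one component for each block of $A$, and finitely many marked points. Points of type $\circ$ and $\bullet$ alternate along the boundary, and there may be $\bullet$-points in the interior, called \emph{punctures}. A set $\Delta^*$ of $n$ non-crossing curves joining $\bullet$-points cuts $\mathcal S$ into polygons, each with exactly one $\circ$-point on its boundary. A polygon with $r$ sides in $\Delta^*$ accounts for $r-1$ arrows of $Q$.

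An \emph{arc} is a non-contractible curve between $\circ$-points that avoids the punctures, taken up to homotopy. Arcs are drawn in minimal position with each other and with $\Delta^*$. A \emph{grading} of an arc assigns an integer to each of its crossings with $\Delta^*$. This integer increases by one when the arc traverses a polygon with the $\circ$-point on its left, and decreases by one otherwise. Its value at one crossing can be chosen freely. A graded arc $\alpha$ defines an indecomposable object $P_\alpha\in\calk$, and different graded arcs define non-isomorphic objects. For a set $\Gamma$ of graded arcs put $P_\Gamma=\bigoplus_{\alpha\in\Gamma}P_\alpha$.

An arc has two \emph{ends} $x$ and $\bar x$, which are distinct even for a loop. The \emph{height} $h(x)$ is the value of the grading at the crossing nearest to $x$. The ends at a $\circ$-point are linearly ordered, anticlockwise. An \emph{angle} is a pair $(x,y)$ of ends at the same point with $x$ before $y$, and its \emph{degree} is
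\[
\deg(x,y)=h(y)-h(x).
\]
Thus degrees add when angles are juxtaposed. An angle is a \emph{corner} of a set of arcs if no end of that set lies inside it.

A set of distinct arcs without crossings or self-crossings is \emph{admissible} if each of the \emph{faces} into which it cuts $\mathcal S$ contains a $\bullet$-point. A maximal admissible set is an \emph{admissible dissection}. We quote three facts.

\begin{enumerate}
\item[(G1)] For graded arcs $\alpha,\beta$ without self-crossings, $\bigoplus_i\Hom(P_\alpha,P_\beta[i])$ has the following homogeneous basis. Each angle $(x,y)$ from an end of $\alpha$ to an end of $\beta$ gives an element of degree $\deg(x,y)$. Each interior crossing gives one element; if this has degree $i$, the same crossing gives an element of degree $1-i$ from $P_\beta$ to $P_\alpha$. If $\alpha=\beta$, there is also the identity. See \cite{ALP16} and \cite[Theorem 3.3]{OPS18}.
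\item[(G2)] An admissible set is an admissible dissection if and only if it has $n$ arcs. In that case each face is a disc with exactly one $\bullet$-point, which is a puncture unless the face has a side on $\partial\mathcal S$ \cite[Section 3]{APS23}.
\item[(G3)] Every basic presilting object is $P_\Gamma$ for an admissible set $\Gamma$ of graded arcs. It is silting if $\Gamma$ has $n$ arcs \cite[Lemma 5.6, Proposition 5.7]{APS23}.
\end{enumerate}
By (G1), for admissible $\Gamma$ the object $P_\Gamma$ is presilting exactly when all angles of $\Gamma$ have degree at most $0$.

\section{Complements over gentle algebras}

\subsection{Sliding an arc}\label{sub:slide}

In this subsection $A$ is gentle of rank $n$. We begin with two cases of the Poincar\'e--Hopf formula for winding numbers (compare \cite{APS23}), which can be checked directly.

\begin{lemma}\label{lem:angles}
\begin{enumerate}[\rm(1)]
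\item If three graded arcs bound a triangle without punctures, the degrees of its corners add up to $1$.
\item If a graded loop bounds a disc with exactly one puncture, the corner of this disc has degree at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in\{3,1\}$ be the number of corners and $\sigma$ the sum of their degrees. Round off the corners to get a disc $R$ in the interior of $\mathcal S$, and orient $\partial R$ anticlockwise. The curves of $\Delta^*$ divide $\partial R$ into segments. Count a segment as $+1$ or $-1$ according as the $\circ$-point of its polygon lies to its left or to its right, and let $w$ be the total. The $r$ segments at the corners count $-1$ each. By the definition of a grading, the others add up to $\sigma$. So $w=\sigma-r$.

The curves of $\Delta^*$ also cut $R$ into pieces. A piece lies in one polygon, to the left of each of its $t$ segments. The rest of that polygon is the disjoint union of the $t$ regions to their right, and exactly one of these contains the $\circ$-point. So the piece contributes $t-2$, and
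\[
w=\#\{\text{segments}\}-2\,\#\{\text{pieces}\}.
\]
In (1), $\Delta^*\cap R$ consists of $c$ disjoint chords, so $w=2c-2(c+1)=-2$ and $\sigma=1$. In (2) there are also $m\ge1$ spokes ending at the puncture, so $w=(2c+m)-2(c+m)=-m$ and $\sigma=1-m$.
\end{proof}

\begin{proposition}\label{prop:slide}
Every basic presilting object $M\in\calk$ with $n-1$ indecomposable summands has a silting complement.
\end{proposition}

\begin{proof}
Write $M=P_\Gamma$ as in (G3). By (G2) there is a graded arc $\gamma$ such that $\Gamma\cup\{\gamma\}$ is an admissible dissection. For any such $\gamma$:
\begin{enumerate}[(a)]
\item An angle between two ends of $\Gamma$ has degree at most $0$, as $M$ is presilting.
\item A corner between the two ends of $\gamma$ has degree at most $0$. Indeed, its face is bounded by $\gamma$ alone, so it is a once-punctured disc by (G2), and Lemma \ref{lem:angles}(2) applies.
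\end{enumerate}
Call an angle \emph{mixed} if it is formed by an end of $\gamma$ and an end of $\Gamma$, in either order. For an end $x$ of $\gamma$, let $\delta(x)$ be the maximum of $0$ and the degrees of the mixed angles involving $x$. Choose the graded arc $\gamma$ so that $\delta(x)+\delta(\bar x)$ is as small as possible. We claim that this sum is $0$. Then all corners, and hence all angles, have degree at most $0$, so $M\oplus P_\gamma$ is silting by (G1) and (G3).

Suppose instead that the largest degree of a mixed angle is $d>0$. Among the mixed angles of degree $d$, take one with the fewest ends inside. Say it is $(x,y)$, where $x$ is an end of $\gamma$ and $y$ is an end of $\alpha\in\Gamma$. (For an angle $(y,x)$, reverse every pair in what follows.) If an end $z$ of $\Gamma$ lay inside, then $\deg(x,z)\ge d$ by (a). If $\bar x$ were the only end inside, then $\deg(\bar x,y)\ge d$ by (b). Both contradict our choice, so $(x,y)$ is a corner.

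\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\fill[gray!12] (0,0)--(5,0)--(2.5,2.8)--cycle;
\draw[thick] (5,0)--(0,0)--(2.5,2.8);
\draw[thick,dashed] (5,0)--(2.5,2.8);
\foreach \p in {(0,0),(5,0),(2.5,2.8)} \draw[thick,fill=white] \p circle (0.07);
\node at (2.5,-0.3) {$\gamma$};
\node at (0.95,1.55) {$\alpha$};
\node at (4.1,1.55) {$\gamma'$};
\node at (0.6,-0.25) {\small $x$};
\node at (4.4,-0.25) {\small $\bar x$};
\node at (0.15,0.55) {\small $y$};
\node at (1.85,2.5) {\small $\bar y$};
\node at (3.2,2.5) {\small $x'$};
\node at (4.9,0.55) {\small $\bar x'$};
\node at (0.7,0.28) {\small $d$};
\node at (4.3,0.28) {\small $0$};
\node at (2.5,2.0) {\small $1-d$};
\end{tikzpicture}
\caption{Sliding the end $x$ along $\alpha$. The degrees of the corners are written inside. The vertices need not be distinct.}
\label{fig:slide}
\end{figure}

In the face containing this corner, draw the arc $\gamma'$ that runs alongside $\gamma$ and $\alpha$ and cuts off a triangle without $\bullet$-points (Figure \ref{fig:slide}). Replacing $\gamma$ by $\gamma'$ removes the triangle from its face and attaches it to the face across $\gamma$. Each face still contains a $\bullet$-point, so $\Gamma\cup\{\gamma'\}$ is again an admissible dissection.

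The corners of the triangle are $(x,y)$, $(\bar y,x')$ and $(\bar x',\bar x)$, where $x',\bar x'$ are the ends of $\gamma'$. Grade $\gamma'$ by $h(\bar x')=h(\bar x)$. Then $\delta(\bar x')=\delta(\bar x)$, and $\deg(\bar y,x')=1-d\le0$ by Lemma \ref{lem:angles}(1). By (a), the remaining mixed angles involving $x'$ satisfy
\begin{align*}
\deg(z,x')&=\deg(z,\bar y)+(1-d)\le0 &&\text{for $z$ before $\bar y$},\\
\deg(x',z)&=\deg(\bar y,z)-(1-d)\le d-1 &&\text{for $z$ after $x'$}.
\end{align*}
Hence $\delta(x')<d=\delta(x)$, contradicting the choice of $\gamma$.
\end{proof}

\subsection{From silting complements to modules}\label{sub:module}

In this subsection $A$ is an arbitrary algebra.

\begin{lemma}\label{lem:key}
Let $X$ be a silting complement to $M$, and put $T=M\oplus X$. Let $C\in\calk$ satisfy $C\ge T$, and suppose that some morphism $C\to X$ does not factor through $\add M$. Then for all $Y\in\cald$,
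\[
M\oplus C\ge Y\quad\Longrightarrow\quad T\ge Y .
\]
\end{lemma}

\begin{proof}
Take triangles
\[
C\to T^0\xrightarrow{f}C'\to C[1],\qquad C'\xrightarrow{g}T^1\to C''\to C'[1]
\]
that begin with minimal left $\add T$-approximations. By minimality, $f$ is a radical morphism. By hypothesis, $X$ is a summand of $T^0$. By (S4), $C''\ge T$.

Suppose that $M\oplus C\ge Y$ but $X\not\ge Y$. Since $X$ is perfect, there is a largest $m>0$ with $H:=\Hom(X,Y[m])\neq0$. Then $T\ge Y[m]$, so $C''\ge Y[m]$ by (S2). Thus both $\Hom(C,Y[m])$ and $\Hom(C''[-1],Y[m])$ vanish, and every morphism $T^0\to Y[m]$ factors through $f$ and then through $g$. Consequently every element of $H$ factors through the radical morphism $X\hookrightarrow T^0\to T^1$. As $\Hom(M,Y[m])=0$, this gives $H=H\cdot\rad\End(X)$. Nakayama's lemma yields $H=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:module}
If an almost-tilting module $M$ has a silting complement, then it has a complement.
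\end{proposition}

\begin{proof}
Let $X$ be a silting complement. Since $M$ is a module, the triangles in (S1) give
\[
H^j(X^+)\cong H^{j+1}(X)\ \ (j\ge1),\qquad H^j(X^-)\cong H^{j-1}(X)\ \ (j\ne0,1).
\]
By the first formula, repeated left mutation produces a silting complement with cohomology in degrees $[-m,0]$ for some $m\ge0$. Choose such an $X$ with $m$ minimal. Note that $A\ge M\oplus X$.

Suppose that $m>0$. Then $\Hom(X,DA[m])\cong DH^{-m}(X)\neq0$, whereas $M\oplus A\ge DA$. Lemma \ref{lem:key}, with $C=A$ and $Y=DA$, shows that every morphism $A\to X$ factors through $\add M$. So the right approximation $M''\to X$ is surjective on $H^0$, which means that $H^1(X^-)=0$. By the second formula, $X^-$ has cohomology in degrees $[-m+1,0]$, contradicting minimality. Hence $X$ is a module, and $M\oplus X$ is tilting by (S3).
\end{proof}

\begin{proposition}\label{prop:count}
If $\ell=\id A_A$ is finite, then an almost-tilting module $M$ has at most $\ell+1$ complements.
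\end{proposition}

\begin{proof}
Put $C^0=A$, and define triangles
\begin{equation}\label{eq:tower}
C^i\to M^i\to C^{i+1}\to C^i[1]\qquad(i\ge0)
\end{equation}
by taking minimal left $\add M$-approximations. For a complement $X$, put $T=M\oplus X$. Let $d(X)$ be the least $i$ for which some morphism $C^i\to X$ does not factor through $\add M$, or $\infty$ if there is none. For $i<d(X)$ the morphism $C^i\to M^i$ is a left $\add T$-approximation, so (S4) gives
\begin{equation}\label{eq:order}
C^i\ge T\qquad\text{for all } i\le d(X).
\end{equation}

We claim that $d(X)\le\ell$. Otherwise $C^{\ell+1}\ge T\ge A[\ell]$, so by (S2) the composite $C^{\ell+1}\to A[\ell+1]$ of the connecting morphisms is zero. Its cone lies in $\thick M$ by the octahedral axiom, and has $A[\ell+1]$ as a summand. Then $M$ is silting with only $n-1$ summands, contrary to (S1).

Now let $X,X'$ be complements with $d(X)=d(X')=d$, and put $T'=M\oplus X'$. By \eqref{eq:order} we have $C^d\ge T$ and $M\oplus C^d\ge T'$, so Lemma \ref{lem:key} gives $T\ge T'$. By symmetry $T'\ge T$, whence $X\cong X'$ by (S2). Thus $d$ embeds the set of complements in $\{0,\dots,\ell\}$.
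\end{proof}

\subsection{Proof of the main theorem}\label{sub:main}

It remains to bound the injective dimension, which is known from \cite{GR05}.

\begin{lemma}\label{lem:id}
If $A=kQ/I$ is gentle of rank $n$, then $\id A_A\le|Q_1|\le2n-1$.
\end{lemma}

\begin{proof}
Assume that $Q$ has an arrow, as otherwise $A$ is semisimple. At most one arrow starts at the endpoint of a longest nonzero path, so $|Q_1|\le2n-1$.

Call an arrow $b$ the \emph{successor} of an arrow $a$ if $ab$ is a relation. The radical of $e_vA$ is $\bigoplus_{s(a)=v}aA$. The kernel of $e_{t(a)}A\to aA$ is $bA$ if $a$ has a successor $b$, and is zero otherwise. So for $j\ge1$ the $j$-th syzygy of the simple module $S_v$ is $\bigoplus a_jA$, summed over the chains of successors $a_1,\dots,a_j$ with $s(a_1)=v$. Moreover:
\begin{equation}\label{eq:extend}
\text{if $a$ has a successor, every map $aA\to A$ extends to $e_{s(a)}A$.}
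\end{equation}
Indeed, the image of $a$ lies in $Ae_{t(a)}$ and is killed by the successor, so it is a combination of paths ending with $a$.

If $j>|Q_1|$, a chain $a_1,\dots,a_j$ repeats an arrow. Each arrow determines the next, so $a_j$ has occurred before and has a successor. By \eqref{eq:extend}, every map from the $j$-th syzygy of $S_v$ to $A$ extends to the preceding projective module. That is, $\Ext^j_A(S_v,A)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a gentle algebra of rank $n$. Every almost-tilting $A$-module is partial-tilting and has at most $2n$ complements.
\end{theorem}

\begin{proof}
An almost-tilting module is a basic presilting object with $n-1$ summands. It has a silting complement by Proposition \ref{prop:slide}, and hence a complement by Proposition \ref{prop:module}. By Proposition \ref{prop:count} and Lemma \ref{lem:id}, it has at most $|Q_1|+1\le2n$ complements.
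\end{proof}

\subsection{The optimal bound}\label{sub:sharp}

One more observation gives the bound originally conjectured by Happel.

\begin{proposition}
An almost-tilting module $M$ over a gentle algebra of rank $n$ has at most $2n-1$ complements.
\end{proposition}

\begin{proof}
If $n=1$, then $A$ is $k$ or $k[x]/(x^2)$, so $\id A_A=0$ and Proposition \ref{prop:count} applies. Let $n\ge2$. In view of the bound $|Q_1|+1$, we may assume that $|Q_1|=2n-1$. We show that there are then at most two complements.

The polygons of $\Delta^*$ have $2n$ sides in $\Delta^*$ altogether, so there are $2n-|Q_1|=1$ polygons. Hence there is a single $\circ$-point. A tilting module has self-extensions only in degree $0$, so by (G1) all ends of its arcs have the same height. Since $M\neq0$, this height is the same for all complements.

Let $X,X'$ be distinct complements. The angles between their arcs have degree $0$. A crossing gives morphisms of degrees $i$ and $1-i$ between modules, so $i\in\{0,1\}$. Therefore $M\oplus X'\ge X[1]$. Put $d=d(X)$, and suppose that $d(X')\ge d+2$. Then $C^{d+2}\ge X[1]$ by \eqref{eq:order} and (S2), and \eqref{eq:tower} gives
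\[
\Hom(C^{d+1},X[1])\cong\Hom(C^{d+2},X[2])=0 .
\]
So every morphism $C^d\to X$ factors through $M^d$, contradicting the definition of $d(X)$. The injective function $d$ thus takes at most two values.
\end{proof}

For $n=1$ the bound is attained by $M=0$. The next example attains it for all other $n$; the case $n=2$ already appears in \cite{C24}.

\begin{example}
Let $n\ge2$ and $L=2n-2$. Let $Q$ have vertices $1,\dots,n$ and $L$ distinct arrows, forming a path $a_1\cdots a_L$ that visits in turn
\begin{align*}
&1,\dots,n-1,\ 1,\dots,n-1,\ n &&\text{if $n$ is odd},\\
&n,\ 1,\dots,n-1,\ 1,\dots,n-2,\ n &&\text{if $n$ is even}.
\end{align*}
Put $A=kQ/\langle a_ia_{i+1}\mid 1\le i<L\rangle$, and read indices modulo $L$. For odd $n$, the nonzero paths of length two are the $a_ia_{i+n}$ with $i\ne L$. For even $n$, they are $a_La_1$ and the $a_ia_{i+n}$ with $i\neq n-1,L$. Since $\gcd(n,L)=\gcd(n,2)$, no nonzero path continues forever. So $A$ is finite-dimensional and gentle.

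The module $M=\bigoplus_{v<n}e_vA$ has the complement $e_nA\cong a_LA$. There are exact sequences
\[
0\to a_{i+1}A\to e_{t(a_i)}A\to a_iA\to0\quad(1\le i<L),\qquad 0\to a_1A\to P\to Z\to0 .
\]
Here $P=e_1A$ for odd $n$. For even $n$, $P=e_{s(a_L)}A$, and the embedding is $a_1A\subset e_nA\cong a_LA\subset P$. The middle terms are indecomposable summands of $M$. Each injection is a minimal left $\add M$-approximation, by \eqref{eq:extend} and because $a_L$ is the only arrow ending at $n$. By (S1) and (S3), the modules $a_LA,\dots,a_1A,Z$ are complements to $M$. Their projective dimensions are $0,1,\dots,L$, so $M$ has $2n-1$ complements.
\end{example}

\end{document}
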